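# Finite ambiguity of tropical series is undecidable, but k-ambiguity is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether a min-plus automaton is equivalent to a finitely ambiguous one, and whether it is equivalent to a finite union of deterministic ones. This answers a question of Klimann, Lombardy, Mairesse and Prieur from 2004. In contrast, given an automaton and a number k, it is decidable whether there is an equivalent k-ambiguous automaton. Equivalence of two min-plus automata is also decidable as soon as one of them is finitely ambiguous.

## 1. Introduction

A min-plus automaton with integer weights maps a word to the least weight of an accepting run, or to ∞ if there is none. We call a function

- *k-ambiguous* if it is computed by an automaton with at most k accepting runs on each word (*unambiguous* if k = 1);
- *finitely ambiguous* if it is k-ambiguous for some k;
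- *sequential* if it is computed by a deterministic automaton;
- *finitely sequential* if it is a minimum of finitely many sequential functions.

Finitely sequential functions are finitely ambiguous.

### Previous results

Klimann, Lombardy, Mairesse and Prieur [13] showed that sequentiality and unambiguity of the function are decidable when the input automaton is finitely ambiguous. They left open whether finite ambiguity of the function is decidable. Kirsten and Lombardy [12] extended their two decidability results to polynomially ambiguous inputs, and Almagor, Arbel and Sheinvald [1, 2] recently extended them to all inputs. The paper [2] also proves that register minimisation, which concerns a measure incomparable with ambiguity, is undecidable.

Finite sequentiality is decidable for unambiguous inputs (Bala and Koniński [4]) and for finitely ambiguous inputs (Bala [3]), also over trees (Paul [16]). To my knowledge, both problems were open even for linearly ambiguous inputs, and k-ambiguity was open for every k ≥ 2.

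Equivalence is undecidable in general (Krob [14]). It is decidable if both automata are finitely ambiguous [10, 18], or if one is unambiguous (see [15]).

### New results

**Theorem A.** Given a min-plus automaton, it is undecidable whether its function is finitely ambiguous, and whether it is finitely sequential. Both problems are Σ⁰₁-complete, already for linearly ambiguous automata over two letters with weights in {0,1}.

**Theorem B.** Equivalence of an arbitrary min-plus automaton and a finitely ambiguous one is decidable.

**Theorem C.** Given an arbitrary min-plus automaton and k ≥ 1, it is decidable whether its function is k-ambiguous.

Replacing f(w) by |w| − f(w) gives the same theorems for max-plus automata.

### Origin of the method

Jecker and Filiot [11] characterise finite unions of sequential transducers by the weak twinning property. Their obstruction is a loop that can be left at any iteration. On blocks of geometrically decreasing length, different exit times require different sequential machines.

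We use the same pattern. In a min-plus automaton, however, an early exit can make all later exits irrelevant. We choose the exit costs so that arbitrarily late exits matter only if, in the limit, the block lengths halve exactly and the blocks encode an infinite computation. Conversely, when k is given, only k+1 blocks at each end of a loop need individual treatment (Lemma 7). This leads to Theorem C.

The undecidability proof is self-contained. Besides classical facts, Theorem C uses three published results, stated as Facts I–III. One of them is the case k = 1 from [2].

## 2. Preliminaries

We put initial and final weights on unlabelled edges leaving a source and entering a sink. A *run* is a path from source to sink. The domain of a function is the set where it is finite. We write f ≈ g if f and g have the same domain and |f − g| is bounded on it.

A k-ambiguous function h effectively has a **normal form** (U; h₁,…,h_k); see also [13, 18]. Here U is an unambiguous automaton accepting the domain, the h_j are integer weightings of its edges, and h = min_j h_j. To obtain it, order the runs on each word lexicographically. Being the j-th run on one's label, or the last if there are fewer than j, is a regular property of edge sequences. This gives k unambiguous automata, and U is their product.

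The next lemma is a variant of the pumping lemmas in [6].

**Lemma 1.** Let f be k-ambiguous and finite on all words
$$W(y)=u_0v_1^{y_1}u_1\cdots v_m^{y_m}u_m,\qquad y\in\mathbb N^m .$$
There is P ≥ 1 such that every residue class modulo P contains a vector y⁰ ∈ ℕ^m for which f∘W is a minimum of at most k affine functions on y⁰ + Pℕ^m.

*Proof.* Take a k-ambiguous automaton with s states and put P = (s^k)!. Among the vectors of the class with all entries at least s^k, choose y⁰ to maximise the number l ≤ k of runs on W(y⁰).

In each factor $v_i^{y_i^0}$, the l-tuple of states of these runs repeats at two boundaries between copies of v_i, at most s^k copies apart. Repeat these segments in all l runs simultaneously. For every y ∈ y⁰ + Pℕ^m this gives l distinct runs on W(y), with weights affine in y. By maximality there are no other runs. ∎

## 3. Undecidability

Let M be a deterministic two-counter machine, started with both counters zero. Each transition applies one of four operations to each counter: keep, increment, decrement (enabled only if the counter is positive), or zero test (enabled only if it is zero). We may assume that transitions leaving the initial state test both counters for zero. The machine *halts* if it has no infinite computation. Halting is Σ⁰₁-complete.

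### 3.1 The construction

For X = (x,y,z) and X′ = (x′,y′,z′) in $\mathbb R_{\ge0}^3$, write t = x+y+z and t′ = x′+y′+z′. Say that X *encodes* (m₁,m₂) ∈ ℕ² if
$$t>0,\qquad 2x=2^{-m_1}t,\qquad 2y=2^{-m_2}t .$$
For a transition θ, let L(θ) contain the following linear forms for the first counter, and the corresponding forms with y, y′ for the second.

| operation | forms |
|---|---|
| keep | ±(x − 2x′) |
| increment | ±(x − 4x′) |
| decrement | ±(x − x′) and t − 4x |
| zero test | ±(x − 2x′) and ±(t − 2x) |

Substitution gives the following property.

(∗) Suppose X encodes (m₁,m₂) and t′ = t/2. Then all forms in L(θ) are nonnegative at (X,X′) if and only if the operations of θ are enabled at (m₁,m₂) and X′ encodes their result.

Define the *exit costs*
$$C(\theta)=\{\,2t,\ 4t'\,\}\ \cup\ \{\,t+2t'+\ell/4 : \ell\in L(\theta)\,\}.$$
All coefficients of each ℓ lie in [−4,4]. So for κ ∈ C(θ), the six coefficients of 4κ are integers in [0,16].

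Consider words w = θ₀B₀θ₁B₁⋯θ_nB_n, where n ≥ 1, B_i ∈ {a,b,c}\*, and θ₀⋯θ_n is a path from the initial state in the control graph of M. Let X_i count the letters a, b, c in B_i. Put t_i = |B_i| and T_i = t₀+⋯+t_{i−1}. Define
$$f_M(w)=4F(X_0,\dots,X_n),\qquad F=\min_{0\le i<n}\ \min_{\kappa\in C(\theta_i)}\big(T_i+\kappa(X_i,X_{i+1})\big).\tag{1}$$
On all other words, f_M = ∞.

An automaton for f_M checks the control path and pays 4 for each letter a, b, c, until it decides to exit at some θ_i. There it chooses κ ∈ C(θ_i), pays the coefficients of 4κ on B_i and B_{i+1}, and pays nothing afterwards. Its runs correspond to the pairs (i,κ), so it is linearly ambiguous.

### 3.2 The halting case

**Lemma 2.** If M halts, then f_M is finitely sequential.

*Proof.* For fixed (i,κ), four times the corresponding term of (1) is a sequential function. So it suffices to find N such that the minimum is always attained with i < N.

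Suppose there is no such N. For each N ≥ 1, take a word of the domain on which no exit i < N is optimal, and let V be its value of F. Exit costs are nonnegative, so
$$T_N\le V<T_i+\kappa(X_i,X_{i+1})\qquad(i<N,\ \kappa\in C(\theta_i)).$$
In particular 0 ≤ V < 2t₀. Divide V and all X_i by t₀. Then t₀ = 1, and t_i ≤ V < 2 for i < N.

Let N → ∞ along a diagonal subsequence. We obtain an infinite control path θ₀θ₁⋯, nonnegative real vectors X_i with t₀ = 1, and a number V such that
$$T_i\le V\le T_i+\kappa(X_i,X_{i+1})\qquad(i\ge0,\ \kappa\in C(\theta_i)).\tag{2}$$
Put S_i = V − T_i ≥ 0, so that t_i = S_i − S_{i+1}. The exit costs 2t and 4t′ give
$$S_i\le 2(S_i-S_{i+1}),\qquad S_i\le4(S_{i+1}-S_{i+2}).$$
For s_i = 2^i S_i these inequalities read
$$s_{i+1}\le s_i,\qquad s_i+s_{i+2}\le 2s_{i+1}.$$
An infinite nonnegative concave sequence is nondecreasing. Hence (s_i) is constant, and therefore t_i = 2^{−i} and S_i = 2t_i.

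The remaining inequalities of (2) now say
$$2t_i\le t_i+2t_{i+1}+\tfrac14\ell(X_i,X_{i+1}),$$
that is, ℓ(X_i,X_{i+1}) ≥ 0 for all ℓ ∈ L(θ_i). The initial zero tests force X₀ to encode (0,0). By (∗) and induction, θ₀θ₁⋯ is an infinite computation, a contradiction. ∎

### 3.3 Long computations force high ambiguity

**Lemma 3.** If M has a computation θ₀⋯θ_n with n ≥ 1, and f_M is k-ambiguous, then k ≥ n.

*Proof.* Apply Lemma 1 to this control path, with blocks $a^{x_i}b^{y_i}c^{z_i}$. Since F is continuous and homogeneous, taking limits along rays shows that F is a minimum of at most k linear forms on the nonnegative rational orthant. Each such form g satisfies g ≥ F ≥ 0 there.

Let $X_i^*$ have coordinate sum 2^{−i} and encode the counter values before θ_i. Its third coordinate is nonnegative, since each of the first two is at most 2^{−i−1}. At $X^*=(X_0^*,\dots,X_n^*)$ we have T_i = 2 − 2^{1−i}. By (∗), every exit cost at i is at least 2^{1−i}. So $F(X^*)\ge2$.

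For 0 ≤ j < n and R ∈ ℕ, put
$$Y^{j,R}=(X_0^*,\dots,X_{j-1}^*,\ 0,\ RX_{j+1}^*,\dots,RX_n^*).$$
Exiting at j with cost 2t shows that $F(Y^{j,R})\le 2-2^{1-j}<2$.

Fix j. One of our linear forms, say g, equals F at $Y^{j,R}$ for infinitely many R. Let g_i ≥ 0 be the contribution of block i to $g(X^*)$. For those R,
$$\sum_{i<j}g_i+R\sum_{i>j}g_i<2\le\sum_i g_i .$$
Hence g_i = 0 for i > j, and g_j > 0. Thus g determines j, and there are at least n different forms. ∎

### 3.4 Proof of Theorem A

If M halts, f_M is finitely sequential. Otherwise it is not even finitely ambiguous.

To restrict the alphabet and the weights, encode the letters by binary words of a common length at least 16. Replace each letter edge of weight c by a fresh path reading the codeword, with c edges of weight 1 and the others of weight 0. Runs correspond bijectively.

If f_M is finitely sequential, so is the new function, because decoding is deterministic. If the new function is k-ambiguous, so is f_M: contract the paths that read codewords. This proves Σ⁰₁-hardness of both problems.

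For membership in Σ⁰₁, enumerate the automata of the target class and apply Theorem B, proved next. ∎

Lemmas 2 and 3 also show that, on inputs whose function is finitely sequential, the least ambiguity of an equivalent automaton has no computable bound in the input size.

## 4. Comparison with a finitely ambiguous function

In this section f is computed by an arbitrary automaton A. The function h has the same domain and is given in normal form (U; h₁,…,h_k).

A *distance function* is one computed by an automaton with weights in ℕ. Each of its level sets is effectively regular.

**Lemma 4.** It is decidable whether f − h is bounded below. If it is, one can compute integers D ≥ 1 and c ≥ 0, finitely many weightings g_σ of U, and distance functions d_σ, such that
$$Df=\min_\sigma\,(g_\sigma+d_\sigma),\qquad g_\sigma\ge Dh-c.\tag{3}$$
If k = 1, we can take D = 1 and every g_σ − h constant.

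*Proof.* Work in A×U, and write wt for the weights from A. Let σ range over the sets that are exactly the edge set of some run. To each simple cycle γ in σ attach the vector
$$v(\gamma)=(\mathrm{wt}(\gamma)-h_j(\gamma))_{j\le k}.$$
By linear programming duality, exactly one of the following holds, and we can decide which.

1. Some nonnegative integer combination of the v(γ) is negative in every coordinate.
2. Some rational probability vector p satisfies p·v(γ) ≥ 0 for all γ.

In case 1, insert multiples of that combination into a run with edge set σ. This shows that f − h is unbounded below.

Suppose case 2 holds for every σ, and let D be a common denominator of the vectors p. The weighting D·wt − Σ_j Dp_jh_j has no negative cycle in σ. Let δ(q) be its least value on a path in σ from the source to q. Adding δ(q) − δ(q′) to each edge q → q′ makes all weights nonnegative. Let d_σ be the function of the resulting automaton, and put
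$$g_\sigma=\sum_j Dp_jh_j+\delta(\text{sink}).$$
Every run lies in some σ, so (3) holds for a suitable c. In particular f − h is bounded below. ∎

**Proof of Theorem B.** Check that the domains agree and that f − h is bounded below. Then
$$D(f-h)=\min_\sigma\,(g_\sigma-Dh+d_\sigma).\tag{4}$$
Any term with d_σ > c is positive. So "f(w) ≠ h(w)" is a Boolean combination of the regular conditions d_σ(w) = m, for m ≤ c, and of linear inequalities in the edge counts of the run of U. Its satisfiability is decidable by Parikh's theorem and Presburger arithmetic. ∎

**Corollary 5.** If f ≈ h, then f is finitely ambiguous. If moreover h is unambiguous, so is f.

*Proof.* In a minimising term of (4), d_σ is bounded by a constant. So Df is a minimum of finitely many unambiguous functions, namely g_σ + m restricted to {d_σ = m}.

By construction, their values are multiples of D. In a trim unambiguous automaton with this property, all paths from the source to a given state have the same weight modulo D. Reweighting by potentials therefore makes every edge weight divisible by D, and we divide.

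If k = 1, then f − h is bounded and has regular level sets, so f is unambiguous. ∎

We also need to decide whether f ≈ h. An *S-regular expression* R is a regular expression that may also use the operator $L^{\ge N}=L^NL^*$. Write R[N] for its language at a given value of N. The following is a case of the effective equivalence of cost automata and S-regular expressions, due to Colcombet [8, 9], building on [5].

**Fact I.** For a distance function d, one can compute an S-regular expression R such that, for every set X of words, sup_X d = ∞ if and only if X meets R[N] for every N.

**Lemma 6.** It is decidable whether f ≈ h.

*Proof.* By Lemma 4 we may assume (3). By (4) and the pigeonhole principle, f − h is unbounded above if and only if there are an index j and a set I of indices σ such that, for every N, some run of U satisfies
$$d_\sigma\ge N\ \ (\sigma\in I),\qquad g_\sigma-Dh_j\ge N\ \ (\sigma\notin I).$$
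Fix j and I, and regard runs as words over the edges of U. Let d equal min_{σ∈I} d_σ on runs and 0 on other words, and take R from Fact I. We must decide whether every R[N] contains a word on which finitely many given linear forms ℓ in the letter counts are all at least N.

Give each occurrence G of a subexpression a variable n_G ∈ ℕ, counting its uses. Impose n_R = 1 and the following constraints.

- For G = G₁∪G₂: $n_G=n_{G_1}+n_{G_2}$.
- For G = G₁G₂: $n_G=n_{G_1}=n_{G_2}$.
- For G = ∅: n_G = 0.
- For $G=G_1^*$ or $G=G_1^{\ge N}$: if n_G = 0 then $n_{G_1}=0$.

These constraints define a semilinear set Z. Add the inequality $n_{G_1}\ge Nn_G$ for each $G=G_1^{\ge N}$. By induction on the expression, the solutions give exactly the letter counts of R[N], by summing the variables of the letter leaves. Finally add the inequalities ℓ ≥ N n_R.

All added inequalities have the form a ≥ Nb, where b is a coordinate. By monotonicity in N, we may test each linear component z₀ + Σ_i ℕz_i of Z separately.

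We may also allow nonnegative real multipliers of the z_i. Indeed, rounding them down does not increase b, and changes a by at most a constant c′. If the new b is at least 1, then a ≥ (N−c′)b. If it is 0, then b is not n_R, so a is a coordinate and a ≥ 0.

The question is now a first-order sentence over the real field, which is decidable by Tarski's theorem. ∎

## 5. Computing a candidate

**Proposition D.** Given k and an automaton A computing f, one can compute a finitely ambiguous function H such that, if f is k-ambiguous, then f ≈ H.

Let φ(w) be the set of pairs of states of A joined by a path labelled w. This defines a morphism onto a finite monoid 𝓜. For each idempotent e, put W_e = φ⁻¹(e) and fix z_e ∈ W_e. Rerouting runs gives:

**(R)** If u, v are fixed and φ(u) = φ(v), then f(αuβ) ≈ f(αvβ) as functions of α, β.

In Sections 5.1 and 5.2, assume that f has a normal form (U; h₁,…,h_k). It is used only in proofs; the algorithm does not know it.

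Let ψ: Σ\* → 𝓝 record the transition relations of both A and U. On a word αaβ of the domain, the edge used by U at the displayed letter depends only on (ψ(α), a, ψ(β)). Let c_j(ψ(α), a, ψ(β)) be its h_j-weight, and let c_j be 0 on triples that do not occur. Put
$$h_j[s,x,s']=\sum_{x=\alpha a\beta}c_j\big(s\psi(\alpha),\,a,\,\psi(\beta)s'\big).$$
On the domain of f,
$$f(w)\approx\min_j h_j[1,w,1].\tag{5}$$
For each idempotent e, choose d_e ∈ W_e such that ψ(d_e) is an idempotent in the minimal ideal of the finite semigroup ψ(W_e). This ideal is completely simple. In particular, ψ(d_e)ψ(W_e)ψ(d_e) is a group.

### 5.1 Inserting a short word

**Lemma 7.** Let K = k+1 and let e be idempotent. As functions of α, β ∈ Σ\* and x₁,…,x_{2K} ∈ W_e,
$$f(\alpha x_1\cdots x_{2K}\beta)\approx f(\alpha x_1\cdots x_K\,z_e\,x_{K+1}\cdots x_{2K}\beta).$$

*Proof.* Write z = z_e and d = d_e. We first show that, for x, x′ ∈ W_e ∪ {ε},
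$$f(\alpha zxx'z\beta)\approx f(\alpha zx\,z\,x'z\beta).\tag{6}$$
The elements s = ψ(dx) and s′ = ψ(x′d) lie in the minimal ideal. The identity ι of the maximal subgroup containing s′s satisfies sι = s and ιs′ = s′. Insert a fixed representative of ι between αdx and x′dβ. This changes none of the summands in (5) that belong to the old letters. There are finitely many choices of ι, so (R) gives (6).

Next we rescale words. Label each cut of a word x by the ψ-images of its prefix and its suffix. By repeatedly jumping to the last occurrence of the current label, write x = v₀a₁v₁⋯a_rv_r, where the a_i are letters, r < |𝓝|², and both ends of each v_i have the same label. For t ∈ ℕ put
$$x^{(t)}=v_0^ta_1v_1^t\cdots a_rv_r^t.$$
Then $\psi(x^{(t)})=\psi(x)$, the word $x^{(0)}$ has bounded length, and every $h_j[s,x^{(t)},s']$ is affine in t.

Let w and w′ be the two words in the statement. They have the same φ-image, so we may assume both are in the domain. Rescale the 2K+2 blocks α, x₁,…,x_{2K}, β independently. This gives words w(t) and w′(t), for t ∈ ℕ^{2K+2}.

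The functions h_j[1,w(t),1] and h_j[1,w′(t),1] are affine, with constant terms bounded independently of the blocks. Call their linear parts L_j and L′_j. By (5), it suffices to prove that min_j L_j = min_j L′_j at the all-ones vector.

Suppose instead that, for some l, the vector (L_j − L′_l)_{j≤k} is positive in every coordinate there. The opposite case is symmetric. By Carathéodory's theorem for cones in ℚ^k, the same holds at some t ∈ ℕ^{2K+2} with at most k nonzero entries. Thus f(w(Nt)) − f(w′(Nt)) → ∞ as N → ∞.

Since K > k, the vector t vanishes at one of x₁,…,x_K and at one of x_{K+1},…,x_{2K}. These two blocks remain fixed words of W_e as N grows. By (R) and (6), the difference is bounded, a contradiction. ∎

### 5.2 Reduction to unambiguous loops

Let e be idempotent and (p,p) ∈ e. Call a path of A from q to r *admissible* if its label is in W_e and (p,q), (r,p) ∈ e. Let λ_{e,p}(y) be the least weight of an admissible path labelled y. This function has domain W_e, and an automaton for it is computable from A.

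Call (e,p) *tame* if λ_{e,p} is unambiguous. Tameness is decidable:

**Fact II** (Almagor, Arbel and Sheinvald [2]). It is decidable whether a min-plus automaton with integer weights is equivalent to an unambiguous one.

Cutting an admissible path into pieces with labels in W_e gives admissible paths. Conversely, admissible paths can be joined or extended using any word of W_e. So for λ = λ_{e,p} and fixed u, u′ ∈ W_e,
$$\lambda(uyu')\approx\lambda(y),\qquad \lambda(yuy')\approx\lambda(y)+\lambda(y')\qquad(y,y'\in W_e).\tag{7}$$

A *pattern* consists of words u₀,…,u_m and idempotents e₁,…,e_m. Write $z_i=z_{e_i}$. For y = (y₁,…,y_m) with $y_i\in W_{e_i}$, put
$$\Phi(y)=f(u_0\,z_1y_1z_1\,u_1\cdots z_my_mz_m\,u_m).$$
A *chain* is a tuple π = (p₁,…,p_m) with (p_i,p_i) ∈ e_i, such that some run on u₀z₁z₁u₁⋯z_mz_mu_m is at p_i between the two copies of z_i, for every i. It is *tame* if every (e_i,p_i) is tame. Put $\lambda_\pi(y)=\sum_i\lambda_{e_i,p_i}(y_i)$.

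**Lemma 8.** For every pattern, Φ ≈ min{λ_π : π is a tame chain}.

*Proof.* The function Φ is either always infinite, in which case there are no chains, or always finite. Assume the latter. Rerouting on the z_i gives
$$\Phi\le\lambda_\pi+O(1)\quad\text{for every chain }\pi.\tag{8}$$

*Step 1: restricting the arguments.* Write $d_i=d_{e_i}$. By (R), we may replace z_i by d_i in the definition of Φ. Put Y_i = ψ⁻¹(ψ(d_i)) and Y = Y₁×⋯×Y_m.

For $x\in W_{e_i}$, let x̂ = d_i x d′, where d′ is a fixed representative of the group inverse of ψ(d_i x d_i). Then x̂ ∈ Y_i. By (R) and (7), replacing each y_i by ŷ_i changes Φ and all λ_π by bounded amounts. So it suffices to prove the lemma on Y.

Make Y a semigroup by (y∘y′)_i = y_i d_i y′_i. Powers below refer to this product. Call g: Y → ℤ *quasi-additive* if g(y∘y′) − g(y) − g(y′) is bounded. By Fekete's lemma, ḡ(y) = lim g(y^N)/N then exists, and ḡ ≈ g.

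Each λ_π is quasi-additive by (7). For y ∈ Y, the prefix and suffix around y_i in the word defining Φ(y) have fixed ψ-images s_i and s′_i. Hence (5) gives
$$\Phi\approx\min_j\eta_j\ \text{ on }Y,\qquad\eta_j(y)=\sum_i h_j[s_i,y_i,s_i'].$$
Since s_iψ(d_i) = s_i and ψ(d_i)s′_i = s′_i, each summand is additive under concatenation in Y_i. So η_j is quasi-additive.

*Step 2: Φ ≈ min_π λ_π on Y, with π ranging over all chains.* Let Q be the state set of A. For N > |Q|, take an optimal run on the word defining Φ(y^N). Its i-th part reads d_i(y_id_i)^N.

Consider the states at the starts of the N copies of y_i. For all but at most |Q| copies, this state p recurs at the start of a later copy. Then (p,p) ∈ e_i, and the weight on that copy is at least $\lambda_{e_i,p}(y_i)$. Among these recurring states, choose p_i to minimise this quantity. The tuple (p_i) is a chain. Therefore
$$\Phi(y^N)\ge N\min_\pi\lambda_\pi(y)-cN-O_y(1),$$
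with c independent of y. Quasi-additivity of the η_j gives Φ(y^N) ≤ NΦ(y) + c′N, with c′ independent of y. Divide by N, let N → ∞, and combine with (8).

*Step 3: each necessary η_j is close to a single chain.* Choose an inclusion-minimal set J such that $\min_{j\in J}\bar\eta_j=\min_j\bar\eta_j$ on Y. Then min_{j∈J} η_j ≈ min_π λ_π. Fix j ∈ J. By minimality, there is y⁰ ∈ Y at which $\bar\eta_j$ is strictly smaller than $\bar\eta_{j'}$ for every other j′ ∈ J.

We claim that $\bar\lambda_\pi=\bar\eta_j$ for some chain π. Otherwise, choose for each π a point y^π where they differ. For positive integers r₀ and (r_π), consider the product, in a fixed order, of $(y^0)^{Nr_0}$ and all $(y^\pi)^{Nr_\pi}$. The value of a quasi-additive g on this product, divided by N, tends to
$$g\langle r\rangle=r_0\,\bar g(y^0)+\sum_\pi r_\pi\,\bar g(y^\pi).$$
Each equation λ_π⟨r⟩ = η_j⟨r⟩ defines a proper hyperplane. Choose r outside these hyperplanes, with r₀ so much larger than the other entries that η_j⟨r⟩ is least among the indices in J. Then min_{j′∈J} η_{j′}⟨r⟩ ≠ min_π λ_π⟨r⟩. This contradicts Step 2 and proves the claim.

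*Step 4: that chain is tame.* We have λ_π ≈ η_j on Y. Fixing all coordinates but the i-th, and using (7), gives
$$\lambda_{e_i,p_i}(x)\approx h_j[s_i,\hat x,s_i']\qquad(x\in W_{e_i}).$$
The right side is an unambiguous function of x: an automaton computes ψ of each prefix, and guesses and verifies ψ of each suffix. By Corollary 5, (e_i,p_i) is tame.

Thus Φ is within a constant of a minimum over some tame chains. By (8), we may take all tame chains. ∎

### 5.3 Proof of Proposition D

**Fact III** (Simon [17]). Every nonempty word has a factorisation tree of height at most 9|𝓜| whose leaves are letters, and in which every inner node is either binary or has children that all have the same idempotent φ-image.

Put K = k+1. We define sets E_{l,s} of words with some bracketed factors, for l ∈ ℕ and s ∈ 𝓜. Let E_{0,s} consist of the letters with image s. Let E_{l+1,s} be the union of

- E_{l,s} and all products E_{l,s′}E_{l,s″} with s′s″ = s;
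- if s is idempotent, the powers (E_{l,s})^r for 1 ≤ r ≤ 2K;
- if s is idempotent, the sets (E_{l,s})^K [y] (E_{l,s})^K for all nonempty y ∈ W_s.

Let E be the union of these sets at level 9|𝓜|, together with the empty word. It is effectively regular. By Fact III, every word has a bracketing in E: at a node with more than 2K children, bracket the product of all but the first K and the last K.

Members of E have boundedly many brackets and unbracketed letters. So they have the form u₀[y₁]u₁⋯[y_m]u_m, with e_i = φ(y_i), for a finite computable set of patterns.

Encode the brackets as annotations on letters, and select for each word w its lexicographically least bracketing in E. The selected bracketings form a regular set. Define H(w) as the minimum of λ_π(y) over the tame chains π of the selected pattern.

Each pair of a pattern and a tame chain contributes an unambiguous function. Its automaton guesses and checks the selected bracketing, and runs unambiguous automata for the $\lambda_{e_i,p_i}$ inside the brackets. Fact II identifies the tame pairs, and enumeration with Theorem B finds their unambiguous automata. So H is finitely ambiguous and computable, with no assumption on f.

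Now suppose f is k-ambiguous. Replace each bracket by the corresponding z_e, in order of decreasing level. At each insertion there are K consecutive blocks from W_e on either side. By Lemma 7, these boundedly many insertions change f by a bounded amount. The resulting value is Φ(y), and Lemma 8 gives f ≈ H. ∎

## 6. Deciding k-ambiguity

**Lemma 9.** Given k and a finitely ambiguous automaton, it is decidable whether its function f is k-ambiguous.

*Proof.* Take a normal form (U; h₁,…,h_r). We may assume r > k. Regard each h_i as a linear form in the edge counts. For each k-element set S ⊆ {1,…,r}, let B_S be the set of edge-count vectors x of runs such that
$$\min_{i\in S}h_i(x)>\min_{i\le r}h_i(x).$$
These sets are effectively semilinear, and their intersection is empty.

A *witness* consists of an integer vector o and nonnegative integer vectors v_S, all with the same support, such that o + Nv_S ∈ B_S for all S and all N ≥ 1. We prove that a witness exists if and only if f is not k-ambiguous.

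This suffices. Candidate witnesses can be enumerated and checked in Presburger arithmetic. In parallel, k-ambiguous automata can be enumerated and checked by Theorem B.

*Suppose f is not k-ambiguous.* We argue as in the separability theory of semilinear sets [7]. Write x ≡_n x′ if, in each coordinate, the entries are equal, or are both at least n and congruent modulo n!. This equivalence has finite index, and each class defines a regular set of runs. If every class missed some B_S, then k of the h_i would suffice on each class, and f would be k-ambiguous.

So for each n there are pairwise ≡_n-equivalent vectors $x_S^n\in B_S$. Pass to a subsequence on which $x_S^n=b_S+M_S\mu_S^n$ lies in a fixed linear subset of B_S, and each entry of $\mu_S^n$ is constant or tends to infinity. Absorb the constant entries into b_S.

The nonzero rows of the nonnegative matrix M_S are then exactly the coordinates in which $x_S^n$ tends to infinity. By ≡_n-equivalence, this set of coordinates does not depend on S.

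The system o = b_S + M_Sμ_S, taken over all S, is solvable modulo every positive integer. By the Smith normal form it has an integer solution. Choose positive integer vectors ν_S with μ_S + ν_S ≥ 0. Then o and v_S = M_Sν_S form a witness.

*Suppose a witness exists and f is k-ambiguous.* The common support is nonempty, since the B_S have empty intersection. Each v_S is a difference of edge counts of two runs, so it is a circulation. Let the columns of Γ be the edge counts of all simple cycles in the common support. After replacing each v_S by a multiple, we have v_S = Γy_S with y_S a strictly positive integer vector.

Fix S₀. A run with edge counts $o+2v_{S_0}$ uses every edge of the support. Inserting cycles into it at fixed places gives, for every $y\ge2y_{S_0}$, a run with edge counts o + Γy. The value of f on its label is min_i a_i(y), where a_i(y) = h_i(o + Γy).

Apply Lemma 1 to the exponents $y-2y_{S_0}$. It gives P and at most k affine functions g_j with min_j g_j(y) = min_i a_i(y) whenever all entries of y are sufficiently large multiples of P.

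For an affine function a, let a′ be its linear part, and put a⟨y⟩ = (a′(y), a(0)). Order such pairs lexicographically. Evaluating at large multiples of y shows that
$$\min_j g_j\langle y\rangle=\min_i a_i\langle y\rangle\quad\text{for all strictly positive rational }y.\tag{9}$$
Let C_j be the set of such y at which g′_j is least among the linear parts. It is closed under addition, and a′_i ≥ g′_j on C_j for every i.

For each nonempty C_j, choose y^j ∈ C_j with the fewest indices i satisfying a′_i(y^j) = g′_j(y^j). Each of these indices satisfies a′_i = g′_j on all of C_j. Otherwise, adding to y^j a point of strict inequality would reduce their number.

Let i(j) minimise a_i⟨y^j⟩. By (9), i(j) is one of those indices, and a_{i(j)}(0) ≤ g_j(0). Hence a_{i(j)}⟨y⟩ ≤ g_j⟨y⟩ throughout C_j.

Take a k-element set S containing all the i(j), and let j minimise g_j⟨y_S⟩. Then y_S ∈ C_j, so by (9) the index i(j) minimises a_i⟨y_S⟩. Therefore i(j) minimises h_i(o + Nv_S) for all large N. This contradicts o + Nv_S ∈ B_S. ∎

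**Proof of Theorem C.** Compute H by Proposition D, and test f ≈ H by Lemma 6. If the test fails, f is not k-ambiguous. Otherwise f is finitely ambiguous by Corollary 5. Find an equivalent finitely ambiguous automaton by enumeration and Theorem B, and apply Lemma 9. ∎

Thus the least ambiguity of a function is computable whenever it is finite, although its finiteness is undecidable. We give no complexity bound for Theorem C. We also leave open whether one can decide, for a given k, that a function is a minimum of k sequential functions.
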